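\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Ppre}{P_m|\eps,\mathrm{online},pmtn|\sum p_j(1-U_j)}
\newcommand{\Pnon}{P_m|\eps,\mathrm{online}|\sum p_j(1-U_j)}

\begin{document}
\title{Tight Bounds for Online Utilization with Commitment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jobs with deadlines arrive online at $m$ identical machines. Each job must be accepted or rejected on arrival, each accepted job must finish on time, and the goal is to maximize the accepted processing time. The window of every job is at least $1+\eps$ times its processing time.

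With preemption and migration, we prove that the optimal deterministic competitive ratio is exactly
$m(1+\eps)\bigl((\frac{1+\eps}{\eps})^{1/m}-1\bigr)$
for all $m$ and all $\eps\le1$. This closes the gap left by Schwiegelshohn and Schwiegelshohn. The formula does not extend to all $\eps$: for every $m\ge2$ and $\eps\ge7$ the optimal ratio is strictly larger.

We also determine the optimal randomized ratio up to an additive constant. For all $m$ and all $\eps\le 1$, with or without preemption, it lies between $(1+\eps)\ln\frac{1+\eps}{\eps}$ and $\ln\frac1\eps+5$.
\end{abstract}

\section{Introduction}

We study admission control on $m$ identical machines. A job $J_j$ becomes known at its release date $r_j$, together with its processing time $p_j$ and a deadline $d_j\ge r_j+(1+\eps)p_j$. The slack $\eps>0$ is known in advance. The scheduler accepts or rejects $J_j$ at once, and acceptance commits it to finish $J_j$ by $d_j$. The objective is the utilization, that is, the total processing time of the accepted jobs.

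For $\eps\le1$, with preemption and migration, Schwiegelshohn and Schwiegelshohn~\cite{SS16,SS19} gave a deterministic algorithm with competitive ratio
\[
c_m(\eps):=m(1+\eps)\left(\left(\frac{1+\eps}{\eps}\right)^{1/m}-1\right).
\]
Their lower bound has $\lfloor m(1+\eps)\rfloor$ in place of $m(1+\eps)$, so the two bounds agree only when $m\eps$ is an integer. A remark in~\cite{SS19} narrows this gap without closing it. We determine the true ratio, ask whether the restriction $\eps\le1$ is needed, and measure the effect of randomization.

\subsection{Our Contribution}

\begin{itemize}
\item With preemption, no deterministic algorithm has a ratio below $c_m(\eps)$, for any $m$ and any $\eps>0$ (Theorem~\ref{thm:lower}).
\item We give a deterministic preemptive algorithm with ratio $\max\{c_m(\eps),11/8\}$ for all $\eps>0$ (Theorem~\ref{thm:upper}). Hence the optimal ratio is exactly $c_m(\eps)$ whenever $c_m(\eps)\ge 11/8$. This includes all $m$ and all $\eps\le1$.
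\item Some restriction on $\eps$ is necessary. For $m\ge2$ and $\eps\ge7$, the optimal ratio is strictly larger than $c_m(\eps)$ (Theorem~\ref{thm:fail}). As $\eps\to\infty$ it is $1+\Theta(1/\eps)$, uniformly in $m$ (Theorem~\ref{thm:large}).
\item For all $m$ and $\eps\le1$, we give a randomized algorithm with ratio $\ln\frac1\eps+5$ (Theorem~\ref{thm:rand}). It never preempts and fixes machine and start time on arrival, yet it is compared with the preemptive optimum. For fixed $m$, every deterministic algorithm has ratio $\Omega(\eps^{-1/m})$.
\item No randomized algorithm has a ratio below $(1+\eps)\ln\frac{1+\eps}{\eps}$, with or without preemption (Theorem~\ref{thm:randlower}). The randomized ratio is therefore $\ln\frac1\eps+O(1)$ in both models, on any number of machines.
\end{itemize}

For $\eps\le1$, the bound of Theorem~\ref{thm:upper} is the one stated in~\cite{SS19}. The argument there treats intervals of the schedule separately and applies to some of them a lemma about jobs with a common release date. We give a self-contained proof that accounts for jobs crossing the boundaries of these intervals. Theorem~\ref{thm:fail} shows that delaying such jobs can have a real cost.

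\subsection{Related Work}

On one machine, the optimal deterministic ratio is $1+1/\eps$ with preemption~\cite{BH97,DP01} and $2+1/\eps$ without~\cite{Gol03}. Kim and Chwa~\cite{KC01} studied greedy acceptance on parallel machines. For the non-preemptive problem, Jamalabadi, Schwiegelshohn and Schwiegelshohn~\cite{JSS20} improved on~\cite{SS19} with nearly matching deterministic bounds. For large $m$, these have the form $\ln\frac1\eps+O(1)$. Randomized ratios of $O(\log\frac1\eps)$ on a single machine were obtained by Lee~\cite{Lee03} without commitment and in~\cite{JSS20} with commitment. We are not aware of an earlier randomized bound with the optimal leading constant. For maximizing the number of completed jobs under commitment, see~\cite{CEMSS,EMS23}.

Several of our tools come from earlier work. From~\cite{SS19} we take the threshold deadline, the rate $f$, the envelope $\Psi$ (a rescaling of their function $V$), and the use of tiny jobs followed by geometrically growing jobs in lower bounds. Lemma~\ref{lem:plan} analyzes Sahni's construction~\cite{Sah79}, and we use the known priority rule EDZL~\cite{Lee94}. The choice of intervals in Theorem~\ref{thm:large} follows a standard idea from the analysis of earliest deadline first~\cite{Bak03}. Our randomized algorithm applies the best-fit rule of~\cite{JSS20} to random seeds instead of machines. Jiang, Ma and Zhang~\cite{JMZ22} used best fit over sample paths for online stochastic knapsack.

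\section{Notations and Basic Properties}

We write $\Ppre$ for the problem with free preemption and migration, where $U_j=1$ indicates rejection. In the non-preemptive problem $\Pnon$, machine and start time are fixed on acceptance. Jobs with equal release dates are presented one at a time. An algorithm is \emph{$c$-competitive} if $\OPT\le c\cdot\ALG$ on every finite instance. For a randomized algorithm, $\ALG$ is replaced by its expectation and the adversary is oblivious. The \emph{optimal ratio} is the infimum of the achievable values of $c$.

The \emph{window} of $J_j$ is $[r_j,d_j)$, and $J_j$ is \emph{tight} if $d_j-r_j=(1+\eps)p_j$. We write $x^+=\max\{x,0\}$ and put
\[
s=1+\eps,\qquad q=\frac{1+\eps}{\eps},\qquad \rho=q^{1/m},\qquad
f=\sum_{i=1}^m\rho^{-i}=\frac1{s(\rho-1)} .
\]
Then $1-1/q=1/s$, $f<m$, and $c_m:=c_m(\eps)=m/f$. The value $c_m$ decreases in $\eps$. It also decreases in $m$, with limit $s\ln q$. Consequently,
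\begin{equation}\label{eq:range}
c_m(\eps)\ge c_m(1)\ge2\ln2>11/8\qquad\text{for }\eps\le1 .
\end{equation}

We identify the work of $J_j$ with the interval $[d_j-p_j,d_j)$ of \emph{positions}, executed from left to right. An accepted job is \emph{alive} from its release until its completion. Its \emph{laxity} at time $t$ is its first unexecuted position minus $t$. Any schedule that meets all deadlines executes all work with positions below $\tau$ before time $\tau$. For a set of unexecuted work, its \emph{demand} $V(\tau)$ is the amount with positions below $\tau$. This is the function in Horn's feasibility criterion~\cite{Hor74}.

\begin{lemma}\label{lem:plan}
Consider jobs available at time $0$ whose demand satisfies $V(\tau)\le m\tau$ for all $\tau\ge0$. Let $B_k=\max_{\tau\ge0}(V(\tau)-k\tau)$. There is a preemptive schedule meeting all deadlines in which machine $i$ is busy exactly during $[0,e_i)$, where $e_1\ge\dots\ge e_m$ and
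\[
E_k:=\sum_{i>k}e_i\le B_k\qquad(0\le k\le m).
\]
\end{lemma}

\begin{proof}
Insert the jobs in order of nondecreasing deadlines. Suppose that the claim holds before a job with processing time $p$ and deadline $d$ is inserted. Put $\ell=d-p$ and mark the new values with a prime. The maximum defining $B_{k-1}$ is attained at some $\tau\le d$, where the new job adds at least $\tau-\ell$ to the demand. Thus
\[
B_k'\ge\max\{B_k,\;B_{k-1}-\ell\}\qquad(1\le k\le m).
\]
As $B_m'=0$, we get $e_m=E_{m-1}\le B_{m-1}\le\ell$. Let $i$ be the smallest index with $e_i\le\ell$.

If $i=1$, append the job to machine $1$. Otherwise run it on machine $i$ during $[e_i,e_i+e_{i-1}-\ell)$ and on machine $i-1$ during $[e_{i-1},d)$. These intervals are disjoint and have total length $p$. The sorted loads become
\[
d,\ e_1,\dots,e_{i-2},\ e_i+e_{i-1}-\ell,\ e_{i+1},\dots,e_m .
\]
In both cases $E_k'=E_k$ for $k\ge i$ and $E_k'=E_{k-1}-\ell$ for $1\le k<i$. Finally, $E_0'$ and $B_0'$ both equal the total processing time.
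\end{proof}

\section{Online Scheduling with Preemption}

Our algorithm keeps a threshold $D\ge t$, where $t$ is the current time. It divides the unexecuted accepted work into \emph{reserved} and \emph{open} work, with demands $V^r$ and $V^o$. Whenever the threshold is raised, it reserves $f$ units of work per unit of increase. The reserved work pays for all rejections.

\begin{algo}[Reservation]\label{alg:det}
Start with $D=0$. The procedure \textsc{Raise} has three steps.
\begin{enumerate}
\item Replace $D$ by $\max\{\tau\ge D: V^o(\tau)\ge f\cdot(\tau-D)\}$.
\item Reserve all open work with positions below the new $D$.
\item Use Lemma~\ref{lem:plan} to compute a \emph{plan}, starting at time $t$, for all unexecuted reserved work. The reserved part of $J_j$ counts as one job with deadline $\min\{d_j,D\}$.
\end{enumerate}
The algorithm acts as follows.
\begin{itemize}
\item \emph{Arrival.} Reject $J_j$ if $d_j\le D$. Otherwise accept it, declare its work open, and call \textsc{Raise}.
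\item \emph{Covered time} ($t<D$). Follow the plan. Execute no open work.
\item \emph{Free time} ($t=D$). If $V^o(d)=f\cdot(d-t)$ for a deadline $d>t$ of an accepted job, call \textsc{Raise}. Otherwise let $D$ advance with $t$ and run as many alive jobs as possible. Jobs of zero laxity have priority, followed by the others in order of deadline, with ties broken by index.
\end{itemize}
\end{algo}

To prove validity, we use the envelope
\[
\Psi_D(\tau)=\sum_{i=1}^m\min\{\tau,D\rho^{-i}\}=\min_{0\le k\le m}(k\tau+Db_k),
\qquad b_k=\sum_{i=k+1}^m\rho^{-i}.
\]
It is nondecreasing and concave in $D$. It is at most $m\tau$ and at most $fD$, and it equals $fD$ for $\tau\ge D/\rho$. Shifting the summation index gives
\begin{equation}\label{eq:shift}
\Psi_{\rho D}(\tau)=\Psi_D(\tau)+(\tau-D/q)^+\qquad(0\le\tau\le D).
\end{equation}

\begin{lemma}\label{lem:valid}
Algorithm~\ref{alg:det} is well defined, uses finitely many preemptions, and meets all accepted deadlines. Except during the handling of an arrival, it maintains for all $\tau\ge t$
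\begin{align}
V^o(\tau)&\le f\cdot(\tau-D)^+,\label{eq:I1}\\
V^r(\tau)&\le\Psi_{D-t}(\tau-t).\label{eq:I2}
\end{align}
\end{lemma}

\begin{proof}
Both inequalities hold initially. We consider the three ways in which the state changes.

\emph{A call of} \textsc{Raise}. Shift time so that $t=0$, and let the threshold move from $D_0$ to $D_1$. Let $V^o$ and $V^r$ denote the demands before the call, without the new job. Let $v$ be the demand of the new job, with $v=0$ if there is none. By continuity and the maximality of $D_1$,
\begin{equation}\label{eq:raise}
V^o(D_1)+v(D_1)=f\cdot(D_1-D_0),
\end{equation}
and \eqref{eq:I1} holds after the call, strictly for $\tau>D_1$. The reserved work now totals at most $fD_1$, which proves \eqref{eq:I2} for $\tau\ge D_1/\rho$. It remains to show
\[
V^r(\tau)+V^o(\tau)+v(\tau)\le\Psi_{D_1}(\tau)\qquad(0\le\tau<D_1/\rho).
\]
A new job with parameters $p,d$ has $d>D_0$ and $d-p\ge d/q\ge\eps p$. Hence $v$ is convex on $[0,D_0]$, and
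\begin{equation}\label{eq:v}
v(\tau)\le(\tau-D_0/q)^+,\qquad v(\tau)\le\min\{p,(\tau-\eps p)^+\}\le\tau/s=\tau-\tau/q .
\end{equation}

Suppose first that $D_1\ge\rho D_0$, and put $\hat D=\max\{D_0,\tau\}\le D_1/\rho$. Then $V^r(\tau)+V^o(\tau)\le\Psi_{\hat D}(\tau)$. For $\tau\le D_0$ this is \eqref{eq:I2}, and for $\tau>D_0$ the left side is at most $fD_0+f\cdot(\tau-D_0)=\Psi_\tau(\tau)$. By \eqref{eq:v}, $v(\tau)\le(\tau-\hat D/q)^+$. So \eqref{eq:shift} bounds the sum of the three demands by $\Psi_{\rho\hat D}(\tau)\le\Psi_{D_1}(\tau)$.

Otherwise $D_1=(1-\theta)D_0+\theta\rho D_0$ with $0\le\theta<1$. Then $\tau<D_0$ and $V^o(\tau)=0$. By \eqref{eq:raise},
\[
v(D_0)\le f\cdot(D_1-D_0)=\theta D_0/s=\theta\,(D_0-D_0/q).
\]
Since $v$ is convex on $[0,D_0]$ and vanishes up to $D_0/q$, we have $v(\tau)\le\theta(\tau-D_0/q)^+$. By \eqref{eq:shift} and concavity,
\[
V^r(\tau)+v(\tau)\le(1-\theta)\Psi_{D_0}(\tau)+\theta\Psi_{\rho D_0}(\tau)\le\Psi_{D_1}(\tau).
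\]
Thus \eqref{eq:I2} holds after the call, and Lemma~\ref{lem:plan} is applicable.

\emph{Covered time.} Neither $V^o$ nor $D$ changes. Suppose that the current plan was made at time $0$. By Lemma~\ref{lem:plan} and \eqref{eq:I2}, its loads satisfy $e_i\le D$ and $\sum_{i>k}e_i\le Db_k$. At time $t\le D$, the demand $V^r(\tau)$ is at most the work planned in $[t,\tau)$. So for every $k$,
\[
V^r(\tau)\le k(\tau-t)+\sum_{i>k}(e_i-t)^+
\le k(\tau-t)+\frac{D-t}{D}\sum_{i>k}e_i\le k(\tau-t)+(D-t)b_k .
\]
This is \eqref{eq:I2}. All reserved work is finished by time $D$.

\emph{Free time.} There is no unexecuted reserved work. The running set changes only at an arrival, a completion, a call of \textsc{Raise}, or a moment when a laxity reaches zero. Suppose that \eqref{eq:I1} holds at one such event. The right slope of $V^o$ at $t$ counts the jobs of zero laxity, so there are at most $f<m$ of them and all of them run. Hence $V^o(t)=0$ up to and including the next event. At each deadline $d>t$, inequality \eqref{eq:I1} persists by continuity, since equality triggers \textsc{Raise}. Between consecutive deadlines $V^o$ is convex, and after the last one it is constant. So \eqref{eq:I1} holds for all $\tau\ge t$.

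A call triggered by a deadline $d$ yields $D\ge d$, so each deadline triggers at most one call. A job with zero laxity at a free time has zero laxity at all later free times in its window. Thus there are finitely many events. Finally, \eqref{eq:I1} and \eqref{eq:I2} at $\tau=t$ show that no laxity is ever negative.
\end{proof}

Let $C$ and $F$ be the sets of covered and free times, and let $P_F$ be the work that the algorithm executes in $F$. The set $C$ is the disjoint union of the intervals $[D_0,D_1)$ over all calls of \textsc{Raise}. Exactly the reserved work is executed in $C$, so \eqref{eq:raise} gives
\begin{equation}\label{eq:alg}
\ALG=f|C|+P_F .
\end{equation}
The window of every rejected job lies in $C$. During $F$, an optimal schedule can therefore work only on jobs that we accepted.

Call an accepted job \emph{persistent} if it is alive at every free time in its window. A job with zero laxity at some free time is persistent. So is a job with some reserved work: when the covered period containing that work ends, either its deadline has been reached or its laxity is zero. We obtain two properties.
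\begin{enumerate}
\item[(P1)] An accepted job that is not persistent is executed entirely in $F$.
\item[(P2)] If an alive job $J_i$ waits at a free time, then $m$ jobs run, and each running job $J_j$ is persistent or has $d_j\le d_i$.
\end{enumerate}
We bound the optimum in $F$ by averaging $m$ different estimates. The next lemma supplies the weights.

\begin{lemma}\label{lem:g}
Let $\beta=3/11$, $\lambda=\beta/(1-\beta)=3/8$, $\mu(x)=x+\beta(1-x)^2$, and $g(x)=\min\{1,\lambda/\mu(x)\}$. Then $g$ is nonincreasing on $[0,1]$, $g(0)=1$, and for $0\le x\le y\le1$,
\begin{align}
g(x)(1-y+x)-g(y)(1-y)&\le\lambda,\label{eq:g1}\\
(1-g(y))(1-y)&\le\lambda y.\label{eq:g2}
\end{align}
\end{lemma}

\begin{proof}
The function $\mu$ is increasing and $\mu(0)<\lambda$, which gives the first two claims. We next show
\begin{equation}\label{eq:mu}
\frac{1-y+x}{\mu(x)}\le1+\frac{1-y}{\mu(y)} .
\end{equation}
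Write $X=1-x$ and $1-y=zX$ with $z\in[0,1]$. After multiplication by $\mu(x)\mu(y)$, the right side minus the left side is
\[
X^2\bigl(\beta-z+z^2+z^2(\beta^2X^2-\beta zX)\bigr)\ge X^2\bigl(\beta-z+z^2-z^4/4\bigr).
\]
The derivative of $z-z^2+z^4/4$ is $(z-1)(z^2+z-1)$. So its maximum on $[0,1]$ is attained at $z=(\sqrt5-1)/2$ and equals $(5\sqrt5-9)/8$. This is less than $3/11$ because $5\cdot55^2<123^2$, which proves \eqref{eq:mu}.

If $g(y)<1$, then multiplying \eqref{eq:mu} by $\lambda$ gives \eqref{eq:g1}. Taking $x=0$ and using $\lambda/\beta=1+\lambda$ gives \eqref{eq:g2}. If $g(y)=1$, then \eqref{eq:g2} is trivial, and the left side of \eqref{eq:g1} is $x\le\mu(y)\le\lambda$.
\end{proof}

\begin{lemma}\label{lem:free}
An optimal schedule executes at most $\frac{11}{8}P_F$ work during $F$.
\end{lemma}

\begin{proof}
For $1\le k\le m$, call a set $S$ of accepted jobs \emph{$k$-closed} if the following holds: whenever a free time lies in the window of a job of $S$ that is no longer alive, at least $k$ jobs of $S$ are alive at that time. A union of $k$-closed sets is $k$-closed, so there is a largest one, $S_k$. We have $S_1\supseteq\dots\supseteq S_m$, and each $S_k$ contains all persistent jobs.

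At a free time $u$, let $a_k$, $n_k$ and $w_k=a_k-n_k$ count the alive, running and waiting jobs of $S_k$. All three are nonincreasing in $k$. If $a_k<k$, then every job of $S_k$ whose window contains $u$ is alive, so the optimum runs at most $a_k$ jobs of $S_k$. By (P1), we execute every accepted job outside $S_k$ completely in $F$. Hence, for each $k$, the work of the optimum in $F$ is at most $P_F+\int_FL_k(u)\,du$, where
\[
L_k(u)=\begin{cases}m-n_k&\text{if }a_k\ge k,\\ w_k&\text{if }a_k<k.\end{cases}
\]
Choose $K\in\{1,\dots,m\}$ at random with $\Pr[K>k]=G_k$, where $G_k=g(k/m)$ for $0\le k<m$ and $G_m=0$. It suffices to prove $\mathbb E[L_K(u)]\le\lambda n$, where $n$ is the number of jobs running at $u$.

Let $k_0$ be the largest index with $w_k\ge k$ and $k_1$ the largest index with $a_k\ge k$, each taken as $0$ if no such index exists. Then $k_0\le k_1$, and $a_k\ge k$ holds exactly for $k\le k_1$.

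Suppose that $n<m$. No job waits, so $L_k\le m-k_1$ for $k\le k_1$ and $L_k=0$ otherwise. By \eqref{eq:g2},
\[
\mathbb E[L_K]\le(1-G_{k_1})(m-k_1)\le\lambda k_1\le\lambda n .
\]

Suppose now that $n=m$. If $k_0\ge1$, we claim that every running job $J_j$ lies in $S_{k_0}$. This is clear if $J_j$ is persistent. Otherwise, by (P2), there are $k_0$ waiting jobs of $S_{k_0}$ whose windows contain $[u,d_j)$. At any free time in this interval, either all of them are alive, or one of them is finished and closedness provides $k_0$ alive jobs of $S_{k_0}$. Thus $S_{k_0}\cup\{J_j\}$ is $k_0$-closed, which proves the claim.

It follows that $L_k=0$ for $k\le k_0$. For $k>k_0$ we have $w_k\le w_{k_0+1}\le k_0$. For $k_0<k\le k_1$ this gives $n_k\ge a_{k_1}-w_{k_1}\ge k_1-k_0$, and so $L_k\le m-k_1+k_0$. For $k>k_1$ it gives $L_k\le k_0$. By \eqref{eq:g1} with $x=k_0/m$ and $y=k_1/m$,
\[
\mathbb E[L_K]\le G_{k_0}(m-k_1+k_0)-G_{k_1}(m-k_1)\le\lambda m .\qedhere
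\]
\end{proof}

\begin{theorem}\label{thm:upper}
For all $m$ and all $\eps>0$, Algorithm~\ref{alg:det} is $\max\{c_m(\eps),11/8\}$-competitive for $\Ppre$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:free}, $\OPT\le m|C|+\frac{11}8P_F=c_m\cdot f|C|+\frac{11}8P_F$. Compare with \eqref{eq:alg}.
\end{proof}

\subsection*{Lower Bounds}

The adversary of~\cite{SS19} stops submitting tiny jobs once enough of them have been accepted. Ours submits enough to fill all machines, so that the optimum can use them to fill the time before any later group of tight jobs. It then adapts the later deadlines to the amount accepted. We allow an arbitrary initial instance, which will be needed for large slack.

\begin{lemma}\label{lem:adv}
Let $A$ be a deterministic $c$-competitive algorithm and $\sigma=1+c/(ms)$. Then $\sigma^m\ge q$.

Moreover, consider an instance with release dates at most $t$ and deadlines at most $T$, where $T>t$. Let $W$ be the work that $A$ executes before $t$. Let $W^*$ be the total processing time of some set of jobs that can be completed by $t$ within their windows. Then
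\[
W^*-cW\le m\eps cT(\sigma^m-q).
\]
\end{lemma}

\begin{proof}
Put $H=T-t$ and measure time from $t$. We extend the instance by jobs released at time $0$. First submit $mN$ tiny jobs with processing time $\delta=H/N$ and deadline $H$, where $N\ge s$ is an integer. With $P$ denoting the total processing time accepted so far, define
\[
\Delta=\frac{cP-W^*}{m}+2\delta .
\]
Let $P_0$ and $\Delta_0$ be the values after the tiny jobs. Then $cP_0\ge\OPT\ge W^*+mH$ and $P_0\le mT$, so $H\le\Delta_0\le cT+2\delta$.

While $\Delta<qH$, submit tight jobs with deadline $\Delta$ until one is accepted, and then update $\Delta$. The algorithm cannot reject $m$ of them in a row. If it did, each machine could run tiny jobs for at least $\Delta/q-\delta$ time units within $[0,\Delta/q)\subseteq[0,H)$, followed by one tight job. This would give $\OPT\ge W^*+m(\Delta-\delta)>cP$.

Each acceptance adds $\Delta/s$ to $P$ and hence multiplies $\Delta$ by $\sigma$. So $A$ accepts a tight job with deadline $\Delta_0\sigma^k$ for every $k\ge0$ with $\Delta_0\sigma^k<qH$. It must execute $H-\Delta_0\sigma^k/q$ units of this job during $[0,H)$, and for all other $k$ this expression is nonpositive. It must also execute $P_0-W$ units of earlier jobs in that interval. Therefore
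\[
P_0-W+\sum_{k=0}^{m-1}\Bigl(H-\frac{\Delta_0\sigma^k}{q}\Bigr)\le mH,
\qquad\text{that is,}\qquad
c(P_0-W)\le m\eps\Delta_0(\sigma^m-1).
\]
Substituting $cP_0=W^*+m(\Delta_0-2\delta)$ and $\eps q=1+\eps$ gives
\[
W^*-cW\le m\eps\Delta_0(\sigma^m-q)+2m\delta .
\]
For the empty initial instance, $W=W^*=0$. Since $\Delta_0\ge H$, letting $\delta\to0$ gives $\sigma^m\ge q$. The second claim then follows from $\Delta_0\le cT+2\delta$ as $\delta\to0$.
\end{proof}

\begin{theorem}\label{thm:lower}
For all $m$ and all $\eps>0$, every deterministic online algorithm for $\Ppre$ has competitive ratio at least $c_m(\eps)$.
\end{theorem}

\begin{proof}
The inequality $\sigma^m\ge q$ is equivalent to $c\ge ms(\rho-1)$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower}, together with \eqref{eq:range}, give the exact ratio.

\begin{corollary}
The optimal deterministic ratio for $\Ppre$ equals $c_m(\eps)$ whenever $c_m(\eps)\ge11/8$, and in particular for all $m$ and all $\eps\le1$.
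\end{corollary}

\subsection*{Large Slack}

By Lemma~\ref{lem:adv}, an algorithm with ratio $c_m$ must keep pace with the optimum, up to the factor $c_m$, in the work executed by any given time. On two or more machines this is impossible when $c_m$ is close to $1$.

\begin{theorem}\label{thm:fail}
For $m\ge2$ and $\eps\ge7$, the optimal deterministic ratio for $\Ppre$ is strictly larger than $c_m(\eps)$.
\end{theorem}

\begin{proof}
Let $k=\lfloor m/2\rfloor$, $w=k/m\in[1/3,1/2]$ and $\theta=1-w$. Let $N\ge3s$ be a multiple of $m$. At time $0$, submit $k$ large jobs with processing time $1$ and deadline $s$, and $(m-k)N$ tiny jobs with processing time $1/N$ and deadline $1$. Let $y$ be the work that a given $c$-competitive algorithm spends on the large jobs before time $\theta$. We consider two continuations.

In the first, no further job arrives. All jobs can be completed by time $1$, while the algorithm executes at most $(m-k)+y+k(1-\theta)$ work by then. Lemma~\ref{lem:adv} with $t=1$ and $T=s$ gives
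\[
m-c(m-k\theta+y)\le\eta:=m\eps cs(\sigma^m-q).
\]

In the second, $kN$ more tiny jobs with deadline $1$ arrive at time $\theta$. The optimum fills $[0,1)$ with tiny jobs and runs the large jobs in $[1,2)$. The algorithm has at most $m-y$ capacity for tiny jobs, so
\[
m+k-c(m+k-y)\le0 .
\]

Adding the two inequalities and dividing by $m$ gives $2+w-c(2+w^2)\le\eta/m$. If the optimal ratio were $c_m$, we could let $c\to c_m$, and then $\eta\to0$. This would imply
\[
c_m\ge\frac{2+w}{2+w^2}\ge\frac{21}{19},
\]
where the last step is equivalent to $(3w-1)(4-7w)\ge0$. However, $c_m(\eps)\le c_2(7)=16(\sqrt{8/7}-1)<1.105<21/19$.
\end{proof}

\begin{theorem}\label{thm:large}
For $\eps>7$, Algorithm~\ref{alg:det} is $\frac{\eps+1}{\eps-7}\,c_m(\eps)$-competitive. Hence the optimal deterministic ratio is $1+\Theta(1/\eps)$ as $\eps\to\infty$, uniformly in $m$.
\end{theorem}

\begin{proof}
Put $\alpha=1/s<1/8$, and regard negative times as free and idle. Fix a persistent job $J_j$ and let $b=d_j$. Call a free time \emph{deficient} if fewer than $m$ of the running jobs are persistent or have deadline at most $b$. By (P2), every alive job with deadline at most $b$ runs at every deficient time. In particular, the deficient times in $[r_j,b)$ have measure at most $p_j\le\alpha(b-r_j)$. Let $a\le r_j$ be the smallest number such that the deficient times in $I_j=[a,b)$ have measure at most $2\alpha|I_j|$.

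Call $J_i$ \emph{carried} if $r_i<a$, $d_i\le b$, and $J_i$ is alive at $a$. By the minimality of $a$, more than a $2\alpha$ fraction of $[r_i,a)$ is deficient, so $p_i\ge2\alpha(a-r_i)$. Together with $p_i\le\alpha|I_j|+\alpha(a-r_i)$, this gives $p_i\le2\alpha|I_j|$. There is a deficient time between the last release of a carried job and $a$, and all carried jobs run at that time. So there are fewer than $m$ of them.

Let $Z$ be the union of the intervals $I_j$ over all persistent jobs. Let $S$ be the set of accepted jobs with windows inside $Z$, and let $n_S(u)$ count its running jobs at time $u$. All persistent jobs belong to $S$. At a free time in $I_j$ that is not deficient, all $m$ machines run jobs that are in $S$ or carried. Thus $\int_{I_j\cap F}(m-n_S)\le4\alpha m|I_j|$. A minimal subfamily of the $I_j$ covering $Z$ covers no point more than twice, so
\[
\Lambda:=\int_{Z\cap F}(m-n_S)\le8\alpha m|Z| .
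\]
By (P1), accepted jobs outside $S$ are executed entirely in $F$. With the sum running over these jobs,
\[
\OPT\le Q:=m|C|+m|Z\cap F|+\sum_{J_i\notin S}p_i=m|C|+P_F+\Lambda .
\]
Since $m|Z|\le Q$, equation \eqref{eq:alg} gives $Q\le c_m\ALG+8\alpha Q$. This is the claimed ratio. The last assertion follows from Theorem~\ref{thm:lower} and $1+\frac1{2s}\le s\ln q\le c_m\le1+\frac1\eps$.
\end{proof}

\section{Randomized Online Scheduling without Preemption}

In this section $\OPT$ allows preemption and migration, except in Theorem~\ref{thm:randlower}, which holds for either optimum. For the upper bound let $\eps\le1$. Call $J_j$ \emph{short} if $p_j\le(d_j-r_j)/2$ and \emph{long} otherwise. We first treat the two classes separately. Short jobs are handled by the usual greedy argument.

\begin{lemma}\label{lem:short}
Append each job to the machine that becomes available first if the job then meets its deadline, and reject it otherwise. This rule is $3$-competitive on short jobs.
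\end{lemma}

\begin{proof}
All machines are busy throughout the first half of the window of a rejected job. Let $Z$ be the union of these halves, so $m|Z|\le\ALG$. If $[a,b)$ is a component of $Z$, then the corresponding windows lie in $[a,2b-a)$. The optimum therefore gains at most $2m|Z|$ from rejected jobs and at most $\ALG$ from accepted jobs.
\end{proof}

For long jobs, put
\[
\varphi(z)=\begin{cases}z&\text{for }0\le z\le2,\\2+\ln(z-1)&\text{for }z\ge2,\end{cases}
\qquad \gamma=\varphi(q)=2+\ln\frac1\eps .
\]
The function $\varphi$ is increasing, concave and differentiable.

\begin{algo}[Best Fit on Seeds]\label{alg:rand}
Draw one seed uniformly from $[0,1)$. For each machine, keep a deterministic \emph{horizon}. Also keep a step function $e(\omega)$ that gives the completion time of the last job on this machine under seed $\omega$. Both are initially $0$. Handle a long job $J_j$ as follows.
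\begin{enumerate}
\item Choose a machine with the smallest horizon. Let $D$ be the maximum of this horizon and $r_j$. If $d_j\le D$, reject the job.
\item Otherwise set the horizon to $d_j$ and put $x_j=(d_j-D)/(\gamma p_j)$.
\item Among the seeds with $e(\omega)\le d_j-p_j$, select a set of measure $x_j$ with the largest values of $e(\omega)$. Break ties in favor of smaller seeds.
\item Under the selected seeds, accept $J_j$ and start it on the chosen machine at $\max\{e(\omega),r_j\}$. Under all other seeds, reject it.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:seeds}
The selection in Step 3 is always possible.
\end{lemma}

\begin{proof}
Fix a machine. At time $t$, let $D$ be the maximum of its horizon and $t$, and let $h(\tau)=\Pr[e(\omega)>\tau]$. The function $h$ is nonincreasing and vanishes from $D$ on. We maintain
\begin{equation}\label{eq:h}
\gamma\int_t^\infty h(u)\,du\le D-t,\qquad
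\gamma h(\tau)\le\varphi\Bigl(\frac{D-t}{\tau-t}\Bigr)\quad(\tau>t).
\end{equation}
Both inequalities survive the passage of time. As $t$ increases, the average of $h$ over $[t,D)$ cannot increase, and $(D-t)/(\tau-t)$ increases for $t<\tau<D$.

Now let a job with parameters $p$, $d>D$ and $x$ reach Step 3 on this machine. Shift time so that $t=0$. Its latest start time $\ell=d-p$ satisfies $d/q\le\ell<d/2$. For $\ell\le\tau\le d/2$, concavity gives
\[
\gamma x\le\frac{d-D}{d-\tau}=\varphi'\Bigl(\frac d\tau\Bigr)\frac{d-D}{\tau}
\le\varphi\Bigl(\frac d\tau\Bigr)-\varphi\Bigl(\frac D\tau\Bigr),
\]
and hence
\begin{equation}\label{eq:key}
\gamma\,(h(\tau)+x)\le\varphi(d/\tau).
\end{equation}
At $\tau=\ell$, the right side is at most $\varphi(q)=\gamma$. So the seeds with $e(\omega)\le\ell$ have measure at least $x$, as required.

Let $\tilde h$ be the updated function. Its integral exceeds that of $h$ by $xp=(d-D)/\gamma$, which proves the first part of \eqref{eq:h} with $d$ in place of $D$. For the second part there are three ranges.
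\begin{itemize}
\item For $\tau\ge d/2$, the first part and monotonicity give $\gamma\tilde h(\tau)\le d/\tau=\varphi(d/\tau)$.
\item For $\ell\le\tau\le d/2$, use $\tilde h\le h+x$ and \eqref{eq:key}.
\item For $\tau<\ell$, we have $\tilde h(\tau)=h(\tau)$ unless a seed with $e(\omega)\le\tau$ was selected. In that case all seeds with $\tau<e(\omega)\le\ell$ were selected as well. Then $\gamma\tilde h(\tau)\le\gamma(h(\ell)+x)\le\varphi(d/\ell)\le\varphi(d/\tau)$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:rand}
For all $m$ and all $\eps\le1$, there is a randomized online algorithm with competitive ratio at most $\ln\frac1\eps+5$ for both $\Pnon$ and $\Ppre$.
\end{theorem}

\begin{proof}
Let $\OPT_L$ and $\OPT_S$ be the optima for the long and the short jobs alone, so $\OPT\le\OPT_L+\OPT_S$. Let $N(u)$ count the long jobs whose windows contain $u$. Then $\OPT_L\le\int\min\{m,N(u)\}\,du$.

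A job that reaches Step 2 of Algorithm~\ref{alg:rand} has expected profit $x_jp_j=(d_j-D)/\gamma$. We associate the interval $[D,d_j)$ with it. Fix $u$ and consider the long jobs released by time $u$ in their order of arrival. A horizon moves past $u$ only through a job whose window contains $u$. Each such job moves one more horizon past $u$, unless all $m$ horizons are already past $u$. When it does so, its associated interval contains $u$. Thus at least $\min\{m,N(u)\}$ associated intervals contain $u$, and the expected profit of Algorithm~\ref{alg:rand} is at least $\OPT_L/\gamma$.

With probability $\gamma/(\gamma+3)$, run Algorithm~\ref{alg:rand} and reject all short jobs. Otherwise run the rule of Lemma~\ref{lem:short} and reject all long jobs. The expected profit is at least $(\OPT_L+\OPT_S)/(\gamma+3)$.
\end{proof}

\subsection*{Lower Bounds}

\begin{theorem}\label{thm:randlower}
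For all $m$ and all $\eps>0$, every randomized online algorithm for $\Pnon$ or $\Ppre$ has competitive ratio at least $(1+\eps)\ln\frac{1+\eps}{\eps}$.
\end{theorem}

\begin{proof}
Fix an integer $N\ge s$ and put $\Delta_i=q^{i/N}$. All jobs are released at time $0$, in batches $i=0,\dots,N-1$. Batch $i$ contains $m$ tight jobs with deadline $\Delta_i$. Batch $0$ also contains $mN$ tiny jobs with processing time $1/N$ and deadline $1$.

Suppose that the instance ends after batch $i$. Each machine can run $\lfloor N\Delta_i/q\rfloor\le N$ tiny jobs followed by one tight job of that batch, without preemption. Let $X_i$ be the expected processing time that a $c$-competitive algorithm accepts from batches $0,\dots,i$, and put $X_{-1}=0$. Then
\[
cX_i\ge m(\Delta_i-1/N)\ge m\Delta_i(1-1/N).
\]
Of each accepted job of batch $i$, at least the fraction $\pi_i=(1-\Delta_i/q)/(\Delta_i/s)=s/\Delta_i-\eps$ must be executed before time $1$. This includes the tiny jobs, since $\pi_0=1$. Note that $\pi_N=0$ and $\pi_i-\pi_{i+1}=s(1-q^{-1/N})/\Delta_i$. Taking expectations on the full instance and summing by parts gives
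\[
m\ge\sum_{i=0}^{N-1}\pi_i(X_i-X_{i-1})=\sum_{i=0}^{N-1}(\pi_i-\pi_{i+1})X_i
\ge\frac{ms}{c}\,(N-1)\bigl(1-q^{-1/N}\bigr).
\]
Letting $N\to\infty$ yields $c\ge s\ln q$.
\end{proof}

For $\eps\le1$, Theorems~\ref{thm:rand} and~\ref{thm:randlower} differ by less than $5$. We have not determined the exact randomized ratio. The exact deterministic preemptive ratio also remains open for $m\ge2$ when $c_m(\eps)<11/8$, and by Theorem~\ref{thm:fail} it is not given by $c_m(\eps)$ throughout that range.

\end{document}
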